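# The Gateva-Ivanova–Majid diagonalisation theorem: a short proof and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Majid proved that a finite square-free solution of the Yang–Baxter equation of multipermutation level two becomes diagonal in an explicit basis over $\mathbb C$. We prove their theorem, with the same basis and coefficients, in half a page from the definitions. If tensors are read as functions, the theorem is a pointwise identity expressing the multiplicativity of characters. We also determine, among all finite non-degenerate involutive solutions, those whose complex Yang–Baxter algebra has $q$-commuting linear generators.

## 1. Introduction

### Definitions

A *solution* is a finite nonempty set $X$ with a map
$$r:X^2\to X^2,\qquad r(x,y)=(\lambda_xy,\ \rho_yx),$$
such that all $\lambda_x$ and $\rho_y$ are bijective, $r^2=\mathrm{id}$, and $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$. It is *square-free* if $r(x,x)=(x,x)$ for all $x$.

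The *retraction* [ESS] consists of the classes $[x]$ of the relation $\lambda_x=\lambda_{x'}$, with $\lambda_{[x]}[y]=[\lambda_xy]$. A solution has *multipermutation level at most two* if its second retraction is a point, that is, if all the maps $\lambda_{[x]}$ coincide. Written out, this says
$$\lambda_{\lambda_xy}=\lambda_{\lambda_zy}\qquad(x,y,z\in X).\tag{1}$$

Let $V=\mathbb CX$ and let $R:V\otimes V\to V\otimes V$ be the linear extension of $r$. Let $X_1,\dots,X_t$ be the orbits of $G=\langle\lambda_x:x\in X\rangle$. Fix $x_i\in X_i$, and let $G_i\le\mathrm{Sym}(X_i)$ be the restriction of $G$ to $X_i$. For a character $\chi:G_i\to\mathbb C^\times$ put
$$e^i_\chi=\sum_{a\in G_i}\overline{\chi(a)}\;a(x_i)\in V.$$

### The theorem

**Theorem 1** (Gateva-Ivanova–Majid [GM, Theorem 4.9]). *Let $(X,r)$ be a square-free solution of level at most two. Then $G$ is abelian, and $\sigma^j_i=\lambda_x|_{X_i}\in G_i$ is the same for all $x\in X_j$. As $\chi$ runs over the characters of $G_i$, the $e^i_\chi$ form a basis of $\mathbb CX_i$, and*
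$$R(e^i_\chi\otimes e^j_\psi)=\frac{\psi(\sigma^i_j)}{\chi(\sigma^j_i)}\;e^j_\psi\otimes e^i_\chi .\tag{2}$$

We use the numbering of the arXiv version of [GM]. The statement there omits the interchange of factors on the right, a misprint; the proof there arrives at (2).

### Earlier proofs

I know of three.

- **Gateva-Ivanova and Majid** [GM] import the identity $\rho_x=\lambda_x^{-1}$ from their general theory of square-free solutions, together with structural results on level two. They coordinatise each $G_i$ by a cyclic decomposition, prove an eigenvector theorem, and obtain (2) by reindexing a double Fourier sum.
- **Zadunaisky** [Z, Proposition 3.1] has the simplest earlier argument for the existence of a diagonal basis. It covers all finite non-degenerate solutions, involutive or not, whose retraction is a flip. It simultaneously diagonalises three commuting families of operators: the left actions, the right actions, and the projections onto the retraction classes.
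- **He and Yu** [HY, §2.3] recently gave an elementary proof of the resulting $q$-commutation relations. It uses the classification by affine meshes [JPZ, Theorem 7.8], cyclic decompositions, an induction on block Vandermonde matrices, and a double sum.

### What is new

**A shorter proof of the full statement.** Section 2 treats $R$ as the substitution $F\mapsto F\circ r$ on functions and checks (2) at a point. It quotes no result on the Yang–Baxter equation. It needs no cyclic decomposition, eigenvector lemma, projection operators or manipulation of sums. Its only outside input is that the characters of a finite abelian group form a basis of the functions on it. That fact is reproved in Remark 2.

The simplification is one of economy: all four proofs rest on the commutativity of $G$, and the set-theoretic identities in Step 1 below are known [GM, JPZ, JP]. The saving over [GM] and [HY] is substantial. The saving over [Z], which is already short, is modest. We check one commutation relation, and the prescribed basis and coefficients come out directly, with no abstract eigenbasis to identify afterwards.

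**A converse for the algebra.** The *Yang–Baxter algebra* is $A=T(V)/(W)$, where $W=\mathrm{im}(1-R)$. The paper [GM] grew out of a problem of Gómez-Torrecillas, recorded in its acknowledgements: when does $A$ have relations of diagonal form? Theorem 1 gives a sufficient condition. The complete answer is as follows.

**Theorem 2.** *For a solution $(X,r)$ with $|X|=n$, not necessarily square-free, the following are equivalent.*

- **(a)** *$\lambda_{\lambda_xy}=\lambda_y$ for all $x,y\in X$.*
- **(b)** *There are a basis $v_1,\dots,v_n$ of $V$ and scalars $q_{kl}$ with $R(v_k\otimes v_l)=q_{kl}\,v_l\otimes v_k$ for all $k,l$.*
- **(c)** *There are a basis $v_1,\dots,v_n$ of $V$ and scalars $q_{kl}$ with $v_kv_l=q_{kl}\,v_lv_k$ in $A$ for all $k<l$.*

*Moreover, every basis as in (c) satisfies (b). For square-free solutions, these conditions hold if and only if the level is at most two.*

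Condition (a) is called *2-reductivity* [JPZ]. The implication (b)⇒(a) answers [GM, Question 5.3] affirmatively, apart from the trivial solution, whose level is below two. I do not claim (a)⇔(b) as new. One direction is in [Z], and the other is close to the result there that a Lie algebra attached to the solution is abelian exactly when the retraction is a flip. To my knowledge, (c)⇒(b) is new.

## 2. Proof of Theorem 1

**Step 1: $r$ is a translation followed by a flip.** Put $z=y$ in (1). Since $\lambda_yy=y$, we get
$$\lambda_{\lambda_xy}=\lambda_y .\tag{3}$$
So $y\mapsto\lambda_y$ is constant on each orbit, and $\sigma^j_i$ is well defined.

The first coordinate of $r^2=\mathrm{id}$ reads $\lambda_{\lambda_xy}(\rho_yx)=x$. By (3), $\rho_y=\lambda_y^{-1}$. In particular $\rho_yx$ lies in the orbit of $x$. The first coordinate of the braid relation now gives
$$\lambda_x\lambda_y=\lambda_{\lambda_xy}\,\lambda_{\rho_yx}=\lambda_y\lambda_x .$$
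Thus $G$ is abelian. An element of $G_i$ that fixes $x_i$ therefore fixes every $a(x_i)$, and is the identity. So we may identify $X_i$ with $G_i$ by $a(x_i)\leftrightarrow a$. Then
$$r(b,a)=\big(\sigma^j_i\,a,\ (\sigma^i_j)^{-1}b\big)\qquad(b\in G_j,\ a\in G_i).\tag{4}$$

**Step 2: evaluate.** Regard elements of $V$ and $V\otimes V$ as their coefficient functions on $X$ and $X^2$. Then $e^i_\chi$ is the character $\bar\chi$ of $G_i$, extended by zero. Hence these vectors form a basis of $\mathbb CX_i$.

Since $r$ is an involution, $RF=F\circ r$. By (4), both sides of (2) vanish outside $G_j\times G_i$. At $(b,a)\in G_j\times G_i$ the left side has the value
$$\bar\chi\big(\sigma^j_i\,a\big)\,\bar\psi\big((\sigma^i_j)^{-1}b\big)=\frac{\psi(\sigma^i_j)}{\chi(\sigma^j_i)}\;\bar\psi(b)\,\bar\chi(a),$$
which is the value of the right side. ∎

**Remark 1 (the notation of [GM]).** The "datum" of [GM] chooses a decomposition $G_i=\prod_k\langle u_{ik}\rangle$ and roots of unity $\theta_{ik}$ of the same orders as the $u_{ik}$. It writes $\sigma^j_i=\prod_ku_{ik}^{m^j_{ik}}$ and labels characters by $\chi_\eta(u_{ik})=\theta_{ik}^{\eta_k}$. For any such choice, their vector $y^i_\eta$ is by definition $e^i_{\chi_\eta}$, and their coefficient is
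$$\mu^j_{i,\eta}=\prod_k\theta_{ik}^{\eta_km^j_{ik}}=\chi_\eta(\sigma^j_i).$$
So (2) is exactly their formula, with coefficient $\mu^i_{j,\zeta}/\mu^j_{i,\eta}$. Their two accompanying assertions also follow. We have $g\,e^i_\chi=\chi(g)e^i_\chi$ for $g\in G_i$, because $\bar\chi(g^{-1}a)=\chi(g)\bar\chi(a)$. And $\sigma^i_i=1$, because it fixes $x_i$.

**Remark 2 (the textbook fact).** For completeness, here is a standard proof that the characters of a finite abelian group $H$ form a basis of the functions on $H$. Let $N=|H|$ and let $h_1,\dots,h_s$ generate $H$. For each $s$-tuple $\omega$ of $N$-th roots of unity put
$$p_\omega=\prod_{j=1}^s\ \sum_{k=0}^{N-1}(\omega_j^{-1}h_j)^k\in\mathbb CH .$$
Then $h_jp_\omega=\omega_jp_\omega$ and $\sum_\omega p_\omega=N^s$. So the span of the $p_\omega$ is an ideal containing $1$, and equals $\mathbb CH$. A nonzero $p_\omega$ satisfies $hp_\omega=\chi(h)p_\omega$ for some character $\chi$. Comparing coefficients of $h$ shows that $p_\omega$ is a multiple of the function $\bar\chi$. Hence the characters span. They are independent because they are joint eigenvectors of the translations with distinct joint eigenvalues.

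## 3. Proof of Theorem 2

**(a)⇒(b).** Section 2 used square-freeness and (1) only to obtain (3), which is (a). So the same proof applies.

**(b)⇒(c).** This is immediate from the definition of $A$.

**(b)⇒(a).** Let $S$ be $R$ followed by the flip. Then
$$S(x\otimes y)=\rho_yx\otimes\lambda_xy,\qquad S(v_k\otimes v_l)=q_{kl}\,v_k\otimes v_l .$$
Let $\varepsilon:V\to\mathbb C$ be the linear form equal to $1$ on $X$. The first formula gives $\lambda_xw=(\varepsilon\otimes1)S(x\otimes w)$ for all $w\in V$. Writing $x=\sum_kc_kv_k$, the second gives
$$\lambda_xv_l=\Big(\sum_kc_k\,\varepsilon(v_k)\,q_{kl}\Big)v_l .$$
So $\lambda_x\otimes1$ and $S$ are diagonal in the same basis, and they commute. Applying both products to $y\otimes z$ gives
$$\rho_z\lambda_xy\otimes\lambda_{\lambda_xy}z=\lambda_x\rho_zy\otimes\lambda_yz .$$
Comparing second factors proves (a).

**(c)⇒(b).** The difficulty is that $A$ records only the $(-1)$-eigenspace $W$ of $R$. We first show that every infinitesimal symmetry of $W$ preserves the other eigenspace too.

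Give $V$ the Hermitian inner product for which $X$ is orthonormal. Then $R$ is a unitary involution, so $P=(1-R)/2$ is the orthogonal projection onto $W$. For $C\in\operatorname{End}V$ write $\widehat C=C\otimes1+1\otimes C$.

**Lemma 3.** *We have $\operatorname{tr}(P\widehat C)=(n-1)\operatorname{tr}C$. In particular $\dim W=\binom n2$.*

*Proof.* If $r(x',y)=(x,y)$, then also $r(x,y)=(x',y)$. So $\rho_yx'=y=\rho_yx$, and $x'=x$. Likewise $r(x,y')=(x,y)$ forces $y'=y$. Consequently
$$r(x,y)=(x,y)\iff\lambda_xy=x\iff\rho_yx=y .$$
Each element of $X$ is therefore the first coordinate of exactly one fixed pair, and the second coordinate of exactly one.

Now $\operatorname{tr}(R(C\otimes1))$ is the sum of the matrix entries $C_{x'x}$ over all triples $(x',x,y)$ with $r(x',y)=(x,y)$. By the above, this sum is $\operatorname{tr}C$. Similarly $\operatorname{tr}(R(1\otimes C))=\operatorname{tr}C$. Since $\operatorname{tr}\widehat C=2n\operatorname{tr}C$, the formula follows. Taking $C=1$ gives $\dim W$. ∎

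**Lemma 4.** *If $D\in\operatorname{End}V$ satisfies $\widehat DW\subseteq W$, then $\widehat D$ commutes with $R$.*

The proof is the trace argument familiar from the theory of minimal vectors of Kempf and Ness [KN].

*Proof.* With respect to $W\oplus W^\perp$, write
$$\widehat D=\begin{pmatrix}K&M\\0&L\end{pmatrix}.$$
The upper left block of $[\widehat D,\widehat D^{\,*}]$ is $KK^*+MM^*-K^*K$. Also $[\widehat D,\widehat D^{\,*}]=\widehat{[D,D^*]}$. By Lemma 3,
$$\operatorname{tr}(MM^*)=\operatorname{tr}\big(P\,\widehat{[D,D^*]}\big)=(n-1)\operatorname{tr}[D,D^*]=0 .$$
So $M=0$. Hence $\widehat D$ commutes with $P$, and therefore with $R$. ∎

Now let $v_1,\dots,v_n$ be as in (c). The $\binom n2$ tensors
$$v_k\otimes v_l-q_{kl}\,v_l\otimes v_k\qquad(k<l)\tag{5}$$
are independent and lie in $W$. By Lemma 3 they form a basis of $W$.

Define $Dv_k=2^kv_k$. The number $2^k+2^l$ determines $k,l$ up to order. So the eigenspaces of $\widehat D$ are the lines $\mathbb C\,v_k\otimes v_k$ and the planes spanned by $v_k\otimes v_l$ and $v_l\otimes v_k$ for $k<l$. The tensors (5) are eigenvectors, so $\widehat DW\subseteq W$. By Lemma 4, $R$ preserves each of these lines and planes.

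By (5), $W$ contains none of the lines and meets each plane in dimension one. Hence the involution $R$ is the identity on each line and has trace zero on each plane. For distinct basis vectors $u,v$, omitting tensor signs, we can therefore write
$$R(uu)=uu,\qquad R(vv)=vv,$$
$$R(uv)=\alpha\,uv+\beta\,vu,\qquad R(vu)=\gamma\,uv-\alpha\,vu .$$

Apply the braid relation to $uuv$. Since $R_{12}$ fixes $uuv$, the relation says that
$$R_{12}R_{23}(uuv)=\alpha\,uuv+\alpha\beta\,uvu+\beta^2\,vuu$$
is fixed by $R_{23}$. Comparing coefficients of $uuv$ gives
$$\alpha=\alpha^2+\alpha\beta\gamma .$$
Interchanging $u$ and $v$ replaces $(\alpha,\beta,\gamma)$ by $(-\alpha,\gamma,\beta)$, so also
$$-\alpha=\alpha^2-\alpha\beta\gamma .$$
Adding the two equations gives $\alpha=0$. Thus (b) holds in the given basis.

Finally, (a) always implies (1), and for square-free solutions (1) implies (a) by the first line of Section 2. This proves the last assertion of Theorem 2. ∎
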